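\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\xx}{\mathbf x}
\newcommand{\xb}{\bar{\mathbf x}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\eop}{\hspace*{\fill}$\diamond$\medskip}

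\title{A formula for the Casson--Walker invariant from Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lescop showed how to read the $\Theta$-invariant of a combed rational homology sphere $(M,X)$ on a Heegaard diagram. This invariant equals $6\lambda(M)+\frac14p_1(X)$, and her formula does not separate the two summands. We give a closed combinatorial formula for each of them. The formula for $p_1$ is valid in all closed oriented $3$-manifolds, and it computes the absolute $\QQ$-grading of the generators of Heegaard Floer homology. Its ingredients are a sum of sawtooth functions, the signature of an explicit quadratic form, and the local multiplicities of one $2$-chain. We also prove that the Casson--Walker invariant $\lambda$ admits no formula of Gauss diagram type.
\end{abstract}

\tableofcontents

\section{Introduction}

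Throughout, $M$ is a closed connected oriented smooth $3$-manifold. It is a \emph{$\QQ$-sphere} when $H_1(M;\QQ)=0$.

\subsection{General introduction}

Let $X$ be a combing of a $\QQ$-sphere $M$. By work of Kuperberg and Thurston \cite{KT} and of Lescop \cite{Lsplit,Lcomb}, the degree one configuration space invariant of $(M,X)$ is
\begin{equation}\label{eqKT}
\Theta(M,X)=6\lambda(M)+\tfrac14p_1(X).
\end{equation}
Here $\lambda$ is the Casson--Walker invariant, normalised so as to extend Casson's invariant, and $p_1$ is Gompf's invariant \cite{Go} up to an additive constant. A Heegaard diagram $\CD$, an exterior point $w$ and a matching $\mm$ determine a combing $X(w,\mm)$. The main theorem of \cite{L} is a combinatorial formula for $\Theta(M,X(w,\mm))$.

That formula computes neither summand of \eqref{eqKT}. In \cite{Ldef}, Lescop determined how $p_1(X(w,\mm))$ varies with $w$ and $\mm$, and under certain surgeries. By a theorem of Ramos and Huang \cite{RH}, $\frac14p_1(X(w,\mm))$ is the absolute grading of $\mm$ in Heegaard Floer homology. Lee and Lipshitz \cite{LL} found a formula for the differences between such gradings. For the grading itself, Lipshitz, Ozsv\'ath and Thurston \cite[Section 1]{LOT} record that an algorithm exists but that no simple formula is known. As for $\lambda$, Morita's formulae \cite{Mo} start from a mapping class, and the theta divisor formula of Ozsv\'ath and Szab\'o \cite{OStheta} contains analytic correction terms. One can also convert $\CD$ into a surgery presentation, for instance by the method of Costantino and Thurston \cite{CT}, and then apply the surgery formula of \cite{Lbook}.

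In Theorems~\ref{thmp} and \ref{thml}, we compute the two summands directly on the diagram:
\begin{align*}
p_1(X(w,\mm))&=\gl(\CD)+3\sig(\CD)-\mu(w,\mm),\\
24\lambda(M)&=4\ell_2(\CD)+\mu(w,\xb)-\gl(\CD)-3\sig(\CD).
\end{align*}
The first formula holds in every $M$, whenever $p_1$ is defined. The second holds for all $\QQ$-spheres and involves no combing. The term $\ell_2(\CD)$ is the main term of \cite{L}, and $\xb$ is a canonical mean of the matchings. The three new terms are defined in Section~\ref{secformula}. They can be evaluated in time polynomial in the number of crossings. The proof of the first formula is independent of \cite{L}. The second is deduced from the first and from Lescop's theorem.

One might hope for a formula for $\lambda$ of the same nature as $\ell_2$, obtained by counting bounded configurations of crossings and inverting the intersection matrix. Proposition~\ref{propnogo} shows that there is none. Corollary~\ref{corHF} expresses $\lambda$ through the mean Heegaard Floer grading, which gives a link of the kind suggested in \cite[Section 1.1]{L}. We obtain no formula for the configuration space invariants of higher degree.

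Several ideas are borrowed. We pass from one handlebody to the other through Morse functions on the Heegaard surface, as Hatcher and Thurston do \cite{HT}. The resulting $4$-manifold is of the type studied in \cite{CT}, and the terms of $\gl(\CD)$ play the role of Turaev's gleams \cite{Tu}. The combination of a trace and three times a signature is modelled on the Rademacher function \cite{KM}. Averaged multiplicities and push-offs come from the index formulae of Lipshitz \cite{Li} and Sarkar \cite{Sa}.

Sections~\ref{secstair} and \ref{secdelta} compute the signature defect of a connection attached to $\CD$. Section~\ref{seccomb} compares this connection with $X(w,\mm)$, and Section~\ref{secend} finishes the proofs.

\subsection{Conventions and notations}

Manifolds are oriented, boundaries take the outward normal first, and products are ordered. Chains have rational coefficients. The algebraic intersection on a surface is denoted by $\langle\,,\rangle$. For a $1$-chain $Z$ and a $2$-chain $\Delta$ in general position,
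\begin{equation}\label{eqint}
\langle Z,\partial\Delta\rangle=-\Delta(\partial Z),
\end{equation}
where $\Delta(p)$ is the multiplicity of $\Delta$ at $p$, extended linearly in $p$. The \emph{sawtooth function} has period one, with $(\!(x)\!)=x-\frac12$ for $0<x<1$ and $(\!(0)\!)=0$.

\section{The invariant $p_1$}

\subsection{On connections}

A connection with curvature $R$ on a real vector bundle has Pontrjagin form $-\frac1{8\pi^2}\operatorname{tr}(R\wedge R)$. For a metric connection on an oriented plane bundle, this form is the square of the Euler form.

Let $\nabla$ be a connection on $TM$. Choose a compact $W$ with $\partial W=M$, extend the product connection $d\oplus\nabla$ from a collar to $TW$, and set
$$\delta(M,\nabla)=\int_Wp_1-3\sig(W).$$
By Novikov additivity and the signature theorem, this \emph{defect} depends only on $(M,\nabla)$. It changes sign with the orientation of $M$.

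\begin{lemma}\label{lemsym}
Suppose that $M$ is cut into finitely many compact pieces. Suppose that, on each piece, the connections $\nabla$ and $\nabla'$ either coincide or are both preserved by an orientation-reversing diffeomorphism of the piece. Then $\delta(M,\nabla)=\delta(M,\nabla')$.
\end{lemma}
\bp The difference is the integral of the Chern--Simons transgression form of $(\nabla,\nabla')$. This $3$-form is natural, and it vanishes where the connections coincide. Its integral over each piece is therefore zero. \eop

\subsection{On the invariant $p_1$ of a combed manifold}

Identify a ball of $M$ with a round neighborhood of $\infty$ in $S^3=\RR^3\cup\{\infty\}$, and let $B_M$ be the closure of its complement. A \emph{combing} is a nowhere zero vector field $X$ on $M\setminus\{\infty\}$ that is constant and vertical outside $B_M$. We orient $X^\perp$ so that $X\oplus X^\perp$ is positive. The combing is \emph{torsion} if the Euler class of $X^\perp$ is torsion.

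A fixed modification near $\infty$ turns $X$ into a nowhere zero field $\hat X$ on $M$. If $X$ is torsion, Gompf's invariant is
$$\theta(\hat X)=c_1(W)^2-2\chi(W)-3\sig(W),$$
for any almost complex $W$ bounded by $M$ whose complex tangencies are $\hat X^\perp$ \cite[Section 4]{Go}. Lescop's invariant $p_1(X)$ is $\theta(\hat X)$ plus a universal constant, and it vanishes for the constant combing of $\RR^3$ \cite{Lcomb}, \cite[Section 1.1]{Ldef}.

Fix an $O(3)$-invariant connection $\nabla_\infty$ on $TS^3$ that is trivial on a neighborhood of $B_{S^3}$. A connection on $TM$ is \emph{adapted} to $X$ if it equals $\nabla_\infty$ outside $B_M$, and if on $B_M$ it preserves a metric for which $X/|X|$ is parallel. Its \emph{Euler form} $F$ is that of $X^\perp$, extended by zero outside $B_M$.

\begin{lemma}\label{lemp}
If $\nabla$ is adapted to a torsion combing $X$, and if $F=d\xi$ on $M$, then
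$$p_1(X)=\delta(M,\nabla)-\int_M\xi\wedge d\xi.$$
\end{lemma}
\bp First consider $\hat X$, with a metric connection for which it is parallel. This is a unitary connection on $\RR\oplus TM=\mathbb C\oplus\hat X^\perp$. Extend it unitarily over an almost complex $W$. Then $p_1=c_1\wedge c_1-2c_2$ as forms, and $\int_Wc_2=\chi(W)$ because the outward normal is parallel. If $\psi$ is a cut-off function on a collar, then $c_1-d(\psi\xi)$ has compact support in the interior of $W$. Stokes' theorem gives $\int_Wc_1\wedge c_1=c_1(W)^2+\int_M\xi\wedge d\xi$. Hence $\theta(\hat X)=\delta-\int_M\xi\wedge d\xi$.

Passing from $(X,\nabla)$ to this situation is a fixed modification in a ball disjoint from the support of $F$. It adds to $\xi$ a fixed form supported in that ball. Thus each of the three terms of the statement changes by a universal constant. All three vanish for the constant combing and $\nabla_\infty$. \eop

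\section{The formulae for $p_1$ and $\lambda$ from Heegaard diagrams}\label{secformula}

\subsection{On Heegaard diagrams}\label{subhd}

Let $\CD=(\Sigma,(\alpha_i),(\beta_j))$ be a diagram of genus $g\geq1$ for $M=H_\CA\cup H_\CB$, where $\Sigma=\partial H_\CA$. Write $\alpha=\bigcup\alpha_i$ and $\beta=\bigcup\beta_j$, and let $D(\alpha_i)$ and $D(\beta_j)$ be the meridian disks. A \emph{crossing} $c$ lies on $\alpha_{i(c)}\cap\beta_{j(c)}$ and has a sign $\sigma(c)$. The components of $\Sigma\setminus(\alpha\cup\beta)$ are the \emph{regions}. Fix a point $w$ in a region. A \emph{matching} $\mm$ is a set of crossings containing exactly one crossing of each curve.

Take a gradient-like field that induces $\CD$, and let $\gamma(c)$ and $\gamma(w)$ be the closed flow lines through $c$ and $w$. A ball around $\gamma(w)$ serves as the neighborhood of $\infty$. For $c\in\mm$, the field near $\gamma(c)$ is modelled on $(x,-y,1-2z^2)$ in the unit ball. Replace it there by $(x,-y,2x^2+2y^2-1)$. The result is the combing $X(w,\mm)$ of \cite[Section 5.1]{L}; see also \cite[Section 2.1]{RH}.

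Now let $M$ be a $\QQ$-sphere, and let $[\CJ_{ji}]$ be the inverse of the matrix $[\langle\alpha_i,\beta_j\rangle]$. Set
$$\xb=\sum_c\CJ_{j(c)i(c)}\sigma(c)\,c.$$
Choose a base crossing on each curve. Let $[c|_\alpha$ and $[c|_\beta$ be the arcs that run from the base crossings to $c$, with $c$ given the weight $\frac12$. Their intersections are signed weighted counts of common crossings. Following \cite{L}, set
\begin{align*}
\ell(c,d)&=\langle[c|_\alpha,[d|_\beta\rangle-\sum_{i,j}\CJ_{ji}\langle[c|_\alpha,\beta_j\rangle\langle\alpha_i,[d|_\beta\rangle,\\
\ell_2(\CD)&=\sum_{c,d}\CJ_{j(c)i(d)}\CJ_{j(d)i(c)}\sigma(c)\sigma(d)\ell(c,d)-\sum_c\CJ_{j(c)i(c)}\sigma(c)\ell(c,c).
\end{align*}
Write $\mm-\xb=\sum y_cc$, and let $L$ be the cycle $\sum y_c\gamma(c)$. In its parallel $L_\parallel$, each $\gamma(c)$ is replaced by the mean of four parallel arcs. These arcs avoid the meridian disks and cross $\Sigma$ in the four quadrants at $c$. Along $L$, consider the four sections of $X(w,\mm)^\perp$ that start on a prescribed side of the $D(\alpha_i)$, end on a prescribed side of the $D(\beta_j)$, and make a quarter turn in between.

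\begin{theorem}[Lescop {\cite[Theorem 3.8, Propositions 3.4 and 7.2]{L}}]\label{thmL}
$$\Theta(M,X(w,\mm))=\ell_2(\CD)+lk(L,L_\parallel)-e(w,\mm).$$
Here $lk(L,L_\parallel)=\sum y_cy_d\ell(c,d)$, and $e(w,\mm)$ is the mean of the Euler numbers of $X(w,\mm)^\perp$, relative to the four sections above, on a chain bounded by $L$.
\end{theorem}

From now on $M$ is arbitrary unless otherwise stated, and $\CD$ is \emph{cellular}: all its regions are open disks. Finger moves make any diagram cellular. They keep the old crossings, and they preserve the homotopy class of $X(w,\mm)$; see the proof of \cite[Lemma 6.3]{Ldef}.

\subsection{The circles of a diagram and their gleams}

Let $N$ be the number of crossings. They cut $\alpha$ into edges $a_1,\dots,a_N$ and $\beta$ into edges $b_1,\dots,b_N$, \emph{numbered in any way}. Choose a midpoint in each edge and a point in each region, one of the latter being $w$. The crossings, the midpoints and the region points are the \emph{centres}, of respective dimensions $0$, $1$ and $2$. A midpoint has the same name as its edge.

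Join each region point to the midpoints of the sides of its region. These arcs and the half-edges are the \emph{spokes}. They are oriented by increasing dimension, and they cut $\Sigma$ into $4N$ quadrilaterals.

For $0\le k,l\le N$, the \emph{state} $(k,l)$ is the graph made of all the crossings and of the edges $a_1,\dots,a_k,b_1,\dots,b_l$. Its \emph{circles} are the oriented boundary components of its regular neighborhood. Together they cross once each half of a missing edge and each spoke that leaves the midpoint of a present edge. They meet no other spoke. We identify circles of different states if they cross the same spokes in the same cyclic order. Let $\CZ$ be the resulting set of circles.

Let $z\in\CZ$ cross $|z|$ spokes. The origins of these spokes are the \emph{lower centres} of $z$, and their endpoints are its \emph{upper centres}. The \emph{sites} of such a centre $p$ are the points where $z$ crosses a spoke incident to $p$. Order the centres by
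$$\text{crossings}<a_1<\dots<a_N<b_1<\dots<b_N<\text{region points}.$$
Let $z_\CA^-$ be the greatest lower centre of $z$, and let $z_\CA^+$ be its least upper centre. There are no ties: a circle without a lower midpoint surrounds one crossing, and a circle without an upper midpoint surrounds one region point. Define $z_\CB^\pm$ in the same way, with the $b_l$ placed before the $a_k$.

For sites $s$ and $s'$, let $j(s,s')$ be the number of quadrilaterals traversed by the oriented arc $[s,s']$ of $z$. For lower or upper centres $p$ and $q$, let $d_z(p,q)$ be the mean of $(\!(j(s,s')/|z|)\!)$ over all sites $s$ of $p$ and $s'$ of $q$. This function is antisymmetric. Set
$$\gl(z)=d_z(z_\CA^-,z_\CB^-)+d_z(z_\CB^-,z_\CB^+)+d_z(z_\CB^+,z_\CA^+)+d_z(z_\CA^+,z_\CA^-),\qquad \gl(\CD)=\sum_{z\in\CZ}\gl(z).$$

\begin{example}\label{exa}
For $n\geq2$, let $\CD_n$ be the genus one diagram of the $n$-surgery on the unknot. It has $n$ positive crossings $c_0,\dots,c_{n-1}$, met in this cyclic order by both curves. Let $a_k$ and $b_k$ run from $c_{k-1}$ to $c_k$. The $2n$ circles around the crossings and the region points have gleam $\frac14$. Among the other circles, $n$ have gleam $1$, $2n$ have gleam $-\frac14$, and the rest have gleam $0$. Thus $\gl(\CD_n)=n$.
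\end{example}

\subsection{A quadratic form associated with a Heegaard diagram}

For $1\le k,l\le N$, the \emph{cell} $(k,l)$ is \emph{linked} if one circle of the state $(k-1,l-1)$ crosses the four halves of $a_k$ and $b_l$, alternating between the two edges. In that case two circles of the state $(k-1,l)$ run along $b_l$. Choose one of them.

Order the cells by increasing $l$, and then by decreasing $k$. Let $z_1,\dots,z_r$ be the chosen circles, in this order. At a linked cell, adding $a_k$ to the state $(k-1,l)$ increases the genus of its neighborhood. Hence $r\le gN$.

Let $\mathcal L_\alpha$ and $\mathcal L_\beta$ be the subspaces of $H_1(\Sigma;\QQ)$ spanned by the $\alpha_i$ and by the $\beta_j$. Consider the space of those $t\in\QQ^r$ for which $\sum t_u[z_u]=v_\alpha+v_\beta$ with $v_\alpha\in\mathcal L_\alpha$ and $v_\beta\in\mathcal L_\beta$. On this space, set
$$Q(t)=\langle v_\alpha,v_\beta\rangle-\sum_{u<u'}t_ut_{u'}\langle z_u,z_{u'}\rangle.$$
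Let $\sig(\CD)$ be the signature of $Q$. For a $\QQ$-sphere, $Q$ is the form on $\QQ^r$ whose symmetric matrix has entries $\sum_{i,j}\CJ_{ji}\langle\alpha_i,z_u\rangle\langle z_{u'},\beta_j\rangle$ for $u\le u'$.

\begin{lemma}\label{lemQ}
Place $z_1,\dots,z_r$ at successive levels of a collar of $\Sigma$, going from $H_\CA$ to $H_\CB$, and frame them by the level surfaces. The trace of the surgery on this link has signature $\sig(\CD)$.
\end{lemma}
\bp The signature of the trace is that of the self-linking form on the combinations $\sum t_uz_u$ that bound in $M$. First put all the parallel copies above the whole link. They bound a chain that meets the levels of the link along $v_\alpha$, so the linking number is $\langle v_\alpha,v_\alpha+v_\beta\rangle=\langle v_\alpha,v_\beta\rangle$. Moving the parallel of $z_u$ back below $z_{u'}$, for $u<u'$, adds $-t_ut_{u'}\langle z_u,z_{u'}\rangle$. \eop

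For $\CD_n$, the linked cells are $(n,1)$ and $(1,n)$, and $Q(t)=-t_1^2/n$. Thus $\sig(\CD_n)=-1$.

\subsection{Combinatorial definition of $\mu(w,\xx)$}\label{submu}

Let $\xx$ be a rational combination of crossings with total weight one on each curve. Matchings and $\xb$ are examples. Define the $0$-chain
$$\nu_\xx=\sum_{p\text{ centre}}(-1)^{\dim p}\,p+2\xx-2w.$$
It has degree zero.

For sites $s\neq s'$ of a circle $z$, set $h_z(s,s')=[s,s']-\frac12z$, and set $h_z(s,s)=0$. Let $h_z(p,q)$ be the mean of these chains over the sites of $p$ and $q$. If $p$ is a lower centre and $q$ is an upper centre, consider the chain that follows a spoke from $p$ to a site $s$, continues with $h_z(s,s')$, and follows a spoke from a site $s'$ to $q$. Let $\{p,q\}_z$ be its mean over $s$ and $s'$. Its boundary is $q-p$.

Let $\CZ_\CA$ be the set of circles of the states $(N,l)$, $0\le l\le N$. Each of them separates the planar surface $\Sigma\setminus\alpha$. Set $\varepsilon(z)=1$ if $w$ lies on the right-hand side of $z$, and $\varepsilon(z)=-1$ otherwise. Define
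$$T_\CA=\sum_{z\in\CZ_\CA}\varepsilon(z)\,\{z_\CA^-,z_\CA^+\}_z.$$
These circles cut $\Sigma\setminus\alpha$ into $2g$ collars, one pair of pants for each $b_l$, and one disk for each region. The dual graph is a tree, and the signs $\varepsilon(z)$ direct it towards $w$. So, if $q_i$ is the last edge of $\alpha_i$,
$$\partial T_\CA=\sum_lb_l-\sum_{\dim p=2}p+2w-2\sum_iq_i.$$
It follows that $\partial T_\CA+\nu_\xx$ is supported on $\alpha$ and has degree zero on each $\alpha_i$. Add to $T_\CA$ a chain supported on $\alpha$ to obtain a chain $E_\CA$ with
$$\partial E_\CA=-\nu_\xx.$$
This chain is unique up to multiples of the $\alpha_i$. Define $E_\CB$ in the same way, using the states $(k,N)$, the centres $z_\CB^\pm$ and a chain supported on $\beta$. It also has boundary $-\nu_\xx$.

Say that $\xx$ is \emph{balanced} if the multiples of the $\alpha_i$ and $\beta_j$ can be chosen so that
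$$E_\CB-E_\CA=\partial\Delta$$
for a $2$-chain $\Delta$ of $\Sigma$. For a $\QQ$-sphere this always holds. Indeed, a cycle $Z$ is then homologous to $\sum\CJ_{ji}(\langle Z,\beta_j\rangle\alpha_i+\langle\alpha_i,Z\rangle\beta_j)$, and $\Delta$ is unique up to multiples of $\Sigma$.

Let $n_p(\Delta)$ be the mean of the multiplicities of $\Delta$ in the sectors between consecutive spokes at the centre $p$, extended linearly in $p$. Set
$$\mu(w,\xx)=n_{\nu_\xx}(\Delta).$$

\subsection{Statement of the main theorems}

\begin{theorem}\label{thmp}
Let $\CD$ be a cellular Heegaard diagram of a closed connected oriented $3$-manifold, with an exterior point $w$ and a matching $\mm$. The combing $X(w,\mm)$ is torsion if and only if $\mm$ is balanced. In that case, for all the choices made above,
$$p_1(X(w,\mm))=\gl(\CD)+3\sig(\CD)-\mu(w,\mm).$$
\end{theorem}

\begin{theorem}\label{thml}
For every cellular Heegaard diagram $\CD$ of a $\QQ$-sphere $M$, and every exterior point $w$,
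$$24\lambda(M)=4\ell_2(\CD)+\mu(w,\xb)-\gl(\CD)-3\sig(\CD).$$
\end{theorem}

\begin{example}
In $\CD_n$, put $w$ in the quadrant between the edges $a_n$ and $b_n$ that leave $c_{n-1}$. One finds $\mu(w,\{c_j\})=4j(n-j)/n-2$. Hence $p_1=(n-2j)^2/n-1$, which is four times the correction term of this lens space \cite{OSabs}.

For $n=3$ we have $\ell_2=-\frac1{18}$ and $\mu(w,\xb)=-\frac49$, so $\lambda=-\frac1{36}$, as expected. If the numbering of the $b_l$ is reversed, then $\gl=-4$, $\sig=2$, and the values of $\mu(w,\{c_j\})$ become $0,\frac83,\frac83$. All three terms have changed, while $p_1$ still takes the values $2,-\frac23,-\frac23$.
\end{example}

Let $\epsilon(\mm)=\pm1$ be the sign with which $\mm$ contributes to $\det[\langle\alpha_i,\beta_j\rangle]$. For a $\QQ$-sphere, write $\EE[f]=\sum\epsilon(\mm)f(\mm)/\sum\epsilon(\mm)$, where the sums run over all matchings. A diagram is \emph{strong} if all the $\epsilon(\mm)$ are equal \cite{GL}.

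\begin{corollary}\label{corHF}
Let $\CD$ be cellular. The absolute Heegaard Floer grading of a generator $\mm$ with torsion Spin$^c$ structure is
$$\gr(\mm)=\tfrac14\big(\gl(\CD)+3\sig(\CD)-\mu(w,\mm)\big).$$
If $M$ is a $\QQ$-sphere, then $6\lambda(M)=2\ell_2(\CD)-\EE[\gr]$. If moreover $\CD$ is strong, then $\lambda(M)=\frac12\ell_2(\CD)$.
\end{corollary}

Finally, orient the curves and give each a base point. The \emph{pattern} of a set of crossings records the curves that carry them, their signs, and their order along each curve. A \emph{count} is the number of sets of crossings with a given pattern. In each genus, $\ell_2$ is a rational function of finitely many counts.

\begin{proposition}\label{propnogo}
No rational function of finitely many counts is defined and equal to $\lambda$ on all genus one diagrams of $\QQ$-spheres.
\end{proposition}

\section{Connections associated with staircases}\label{secstair}

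\subsection{Admissible frames of the surface}

Choose disjoint closed disks $U_p$ around the centres, with round charts in which the spokes are equally spaced radii. Draw all circles outside these disks. Let $\phi$ be a vector field on $\Sigma$ that directs the spokes, flows across each quadrilateral from its crossing to its region point, and equals $(x,y)$, $(x,-y)$ or $(-x,-y)$ in the charts.

On each $TU_p$, fix an $O(2)$-invariant metric connection $\nabla_p$ for which the direction of $\phi$ is parallel near $\partial U_p$. In the constant frame, its connection form is a radial multiple of the angular form. Its Euler form has integral $(-1)^{\dim p}$.

Let $\Sigma_0$ be the closure of $\Sigma\setminus\bigcup U_p$. A positive frame of $\Sigma_0$ is \emph{admissible} if it is orthonormal with first vector along $\phi$ near $\partial\Sigma_0$, and if its first vector is homotopic rel boundary to the direction of $\phi$. Admissible frames form a component of a space of maps $(\Sigma_0,\partial\Sigma_0)\to(GL_2^+(\RR),1)$. This component is contractible.

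An admissible frame and the $\nabla_p$ define a connection on $T\Sigma$. A family of admissible frames parametrised by a square defines a connection on the tangent bundle of $[0,1]^2\times\Sigma$. Its curvature is pulled back from the $U_p$, so its Pontrjagin form is zero. This remains true if the coordinate vectors of the square are tilted by fields tangent to $\Sigma$ that vanish on the $U_p$. Consequently, \emph{the choice of a path between two admissible frames never affects the integrals below}.

\subsection{Decorated handlebodies}

A \emph{staircase} is a monotone lattice path of states from $(0,0)$ to $(N,N)$. It orders the edges. Draw the circles of its states disjointly and thicken them to annuli $A_z$. What remains of $\Sigma$ consists of the disks $U_p$ for $\dim p\neq1$, and of a pair of pants $P_p\supset U_p$ for each midpoint $p$.

The centres of the two parts adjacent to $A_z$ are the \emph{ends} of $z$. In the order given by the staircase, the lower end is the greatest lower centre of $z$, and the upper end is its least upper centre.

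Let $\DD$ be a disk with polar coordinates $(\rho,\theta)\in[0,1]\times\RR/\ZZ$. Let $\kappa(\rho)$ equal $1$ near $0$ and $0$ near $1$. Give $T\DD$ the $O(2)$-invariant metric connection whose form, in the polar frame, is proportional to $\kappa\,d\theta$. Its Euler form is $-d(\kappa\,d\theta)$, and the polar frame is parallel near $\partial\DD$. We use three models with corners.
\begin{itemize}
\item The \emph{cylinder} $\DD\times[0,1]$, with the product connection and the action of $O(2)$.
\item The \emph{half-ball}, bounded by $\DD$ and a disk $U_p$, with the action of $O(2)$.
\item The \emph{block} $Y$, a thickened letter Y bounded by three copies of $\DD$ and a pair of pants. It has two commuting reflections: one in the plane of the letter, and one that exchanges the two arms. The pair of pants carries an invariant gradient field with one saddle, a chart $U_p$ around the saddle, and the associated frame.
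\end{itemize}
On the half-ball and on $Y$, fix a connection that is a product near each face and that induces there the connections already described. By averaging, we take it invariant under the symmetries of the model.

A \emph{decoration} of a staircase consists of the following data.
\begin{itemize}
\item A parametrisation of each $P_p$ by the pair of pants of $Y$, which extends the chart of $U_p$ and takes the separatrices to the spokes of $p$.
\item Positive coordinates $(h,\theta)\in[0,1]\times\RR/\ZZ$ on each $A_z$, with $h$ increasing from the lower end to the upper end. At both boundary circles they fit with the adjacent models, up to an isometry of the circle.
\end{itemize}
Gluing the models produces a \emph{decorated handlebody} $V$ with boundary $\Sigma$. It carries a connection, and all the circles of the staircase bound disks in it.

For a circle $z$ with ends $p$ and $q$, drawn inside $A_z$, define the \emph{twist}
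$$t_z=\int_{\{p,q\}_z\cap A_z}d\theta,\qquad\text{and set}\qquad t(V)=\sum_zt_z.$$
A \emph{shear} replaces $\theta$ by $\theta+\tau(h)$ on one annulus, with $\tau$ constant near $0$ and near $1$. It adds $\tau(1)-\tau(0)$ to $t_z$. So every staircase has an \emph{untwisted} decoration, for which all the $t_z$ vanish.

Two decorations of a staircase are related by isotopies and shears. Indeed, the spokes of $p$ cut $P_p$ into two disks. The parametrisations of the pants can therefore be matched by an isotopy that fixes the $U_p$ and preserves these spokes. The coordinates on each $A_z$ then differ by a shear, up to isotopy rel boundary. These isotopies preserve the twists. Both operations preserve the homotopy class of the frame induced on $\Sigma_0$. Comparing with a decoration that follows $\phi$ shows that this frame is always admissible.

We shall often use the following observation. Let $R$ be a reflection of $z$ that preserves the set of sites of $p$ and the set of sites of $q$. Then
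$$R_*\big([s,s']-\tfrac12z\big)=[Rs,Rs']-\tfrac12z.$$
Thus $h_z(p,q)$ is invariant under $R$, and a $1$-form negated by $R$ has zero integral on it.

\subsection{Changing the decoration}

Let $V$ and $V'$ be decorated handlebodies. Let $C$ be a compact $4$-manifold whose boundary consists of $V$, $-V'$ and $[0,1]\times\Sigma$. A path of admissible frames completes the connections of $V$ and $V'$ to a connection near $\partial C$. Extend it over $C$, and set $I(C)=\int_Cp_1$. This number is independent of the path and of the extension. It is additive when such manifolds are stacked.

\begin{lemma}\label{lemtwist}
If $V$ and $V'$ are decorations of the same staircase and $C=[0,1]\times V$, then $I(C)=t(V)-t(V')$.
\end{lemma}
\bp For an isotopy, the product connection shows that $I(C)=0$. Suppose that $V$ is obtained from $V'$ by a shear $\tau$. Let $s\in[0,1]$ be the first coordinate of $C$, and set $\vartheta=d\theta+s\tau'(h)\,dh$ on the cylinder concerned. There, use the connection for which $\partial_s$ and $\partial_h-s\tau'\partial_\theta$ are parallel, and whose form on $T\DD$ has $\kappa\vartheta$ in place of $\kappa\,d\theta$. Elsewhere use the product connection. The Pontrjagin form on the cylinder is
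$$\big(d(\kappa\vartheta)\big)^2=(\kappa^2)'\,\tau'\;d\rho\wedge d\theta\wedge ds\wedge dh.$$
The orientation of $C$ is $ds\wedge d\rho\wedge dh\wedge d\theta$, and $\int_0^1(\kappa^2)'=-1$. Hence $I(C)=\tau(1)-\tau(0)$. \eop

\section{Computation of $\delta(M,\nabla)$}\label{secdelta}

Let $V_\CA$ and $V_\CB$ be untwisted decorations of the staircases through $(N,0)$ and $(0,N)$, respectively. The $\alpha_i$ bound disks in $V_\CA$, and the $\beta_j$ bound disks in $V_\CB$. Therefore
$$M=V_\CA\cup([0,1]\times\Sigma)\cup(-V_\CB).$$
A path of admissible frames on the collar yields a connection $\nabla$ on $TM$. In this section we prove the following proposition.

\begin{proposition}\label{propdelta}
$\delta(M,\nabla)=\gl(\CD)+3\sig(\CD)$.
\end{proposition}

\subsection{Crossing a cell}

Set $\triangle_z(p,q,q')=d_z(p,q)+d_z(q,q')+d_z(q',p)$. The chain $h_z(p,q)+h_z(q,q')+h_z(q',p)$ is a cycle in $z$. Giving each quadrilateral the length $1/|z|$ shows that this cycle equals $\triangle_z(p,q,q')\,z$.

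Let $V$ and $V'$ be untwisted decorations of two staircases that differ only at the cell $(k,l)$. Suppose that the first passes through $(k,l-1)$ and the second through $(k-1,l)$. Write $a=a_k$ and $b=b_l$.

\begin{lemma}\label{lemcell}
If the cell is not linked, then $V$ and $V'$ are the same handlebody; let $C=[0,1]\times V$. If it is linked, then $V'$ is obtained from $V$ by surgery on the chosen circle, pushed inside with its surface framing; let $-C$ be the trace of this surgery. In both cases
$$I(C)=\sum_z\triangle_z(p_z,b,a)+\sum_z\triangle_z(b,a,q_z).$$
The first sum runs over the circles of the state $(k-1,l-1)$ that have both $a$ and $b$ as upper centres, and $p_z$ is the lower end of $z$. The second runs over the circles of the state $(k,l)$ that have both as lower centres, and $q_z$ is the upper end of $z$.
\end{lemma}
\bp Suppose that no circle of the state $(k-1,l-1)$ meets both edges. Then the two staircases have the same circles with the same ends, and both sides vanish.

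Otherwise, let $S\subset\Sigma$ be the connected surface that contains $P_a$ and $P_b$ and is bounded by circles of the states $(k-1,l-1)$ and $(k,l)$. It consists of collars of the lower circles with two bands attached. There are five configurations:
\begin{enumerate}
\item three circles joined in a chain;
\item two circles joined by one band, the other band having both feet on one of them;
\item two circles joined by both bands;
\item one circle with two unlinked bands;
\item one circle with two linked bands.
\end{enumerate}
In each case $S$ has an orientation-reversing involution $R$ that preserves each band. In the first four cases, $R$ fixes the feet of a band that joins different circles, and it exchanges the feet of any other band. In the fifth, $R$ fixes the feet of $a$ and exchanges those of $b$. We take $R$ to preserve the union of the spokes of $a$ in $S$, that of the spokes of $b$, and both pants decompositions of $S$.

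Choose decorations $\tilde V$ and $\tilde V'$ of the two staircases that agree outside $S$ and near $\partial S$, and that are $R$-equivariant on $S$. Then $R$ acts on each model by one of its symmetries, or exchanges two models.

The disks bounded by $\partial S$ cut off a part of each handlebody. In the first four cases $S$ is planar, and both parts are balls. In the fifth case both parts are solid tori. Their meridians are circles of the states $(k,l-1)$ and $(k-1,l)$, and these meet once. This proves the assertions about $V$ and $V'$.

In all cases, the manifold $\tilde C$ between $\tilde V$ and $\tilde V'$ is the union of a product and a $4$-ball. On the product we use the product connection. On the boundary of the ball, $R$ reverses the orientation and preserves the connection, up to a change in the path of frames. By Cerf's theorem \cite{Ce}, it extends to the ball. Hence $I(\tilde C)=0$, and Lemma~\ref{lemtwist} gives
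$$I(C)=t(\tilde V')-t(\tilde V).$$

It remains to compare the twists. The involution $R$ negates the forms $d\theta$ on $S$. So the twists of the circles interior to $S$ add up to zero. For the circles of $\partial S$, the contributions of the spokes inside $S$ add up to zero for the same reason. The spokes outside $S$ contribute equally to both decorations. A circle of $\partial S$ that involves only one of $a$ and $b$ has the same ends in both staircases. For the other circles, the upper end changes from $a$ to $b$, or the lower end changes from $b$ to $a$. Therefore
$$t(\tilde V')-t(\tilde V)=\sum_z\int_{h_z(p_z,b)-h_z(p_z,a)}d\theta+\sum_z\int_{h_z(a,q_z)-h_z(b,q_z)}d\theta,$$
with the sums of the statement. By symmetry again, the integrals of $d\theta$ over the $h_z(b,a)$ add up to zero. Adding them closes each chain into a cycle, and this gives the formula. \eop

\subsection{Proof of Proposition~\ref{propdelta}}

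Move the staircase of $V_\CA$ to that of $V_\CB$ by crossing the cells in the order fixed in Section~\ref{secformula}. Stack the manifolds $C$ of Lemma~\ref{lemcell}, and attach $[0,1]\times(-V_\CB)$ with the product connection. We obtain the trace of the surgery of Lemma~\ref{lemQ}, with the opposite orientation. Its boundary consists of $M$ and of the double of $V_\CB$. The double has an orientation-reversing symmetry, so its defect is zero. Thus
$$\delta(M,\nabla)=\sum_{\text{cells}}I(C)+3\sig(\CD).$$

Fix a circle $z$. It belongs to a state exactly when its lower midpoints are present and its upper midpoints are missing. These states form a rectangle. While the staircase sweeps this rectangle, the lower end of $z$ changes at most once, from $z_\CA^-$ to $z_\CB^-$. Its upper end changes at most once, from $z_\CA^+$ to $z_\CB^+$. By Lemma~\ref{lemcell}, these changes are the only occasions on which $z$ contributes.

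If the lower end changes first, the total contribution of $z$ is
$$\triangle_z(z_\CA^-,z_\CB^-,z_\CA^+)+\triangle_z(z_\CB^-,z_\CB^+,z_\CA^+)=\gl(z).$$
In the other order it is $\triangle_z(z_\CA^-,z_\CB^+,z_\CA^+)+\triangle_z(z_\CA^-,z_\CB^-,z_\CB^+)=\gl(z)$. If an end does not change, the corresponding term is zero by antisymmetry, and the same equalities hold. \eop

\section{The combing associated with $\mm$ and its adapted connection}\label{seccomb}

\subsection{Symmetric pieces}

Let $H_i\subset V_\CA$ be the union of the models of the centres on $\alpha_i$ and of the cylinders between them. It is a $1$-handle, whose lateral boundary is an annulus around $\alpha_i$. Reflect this annulus in $\alpha_i$, preserving the union of the spokes, and choose the decoration equivariantly on it. The twists inside $H_i$ then vanish by symmetry, and the others can still be cancelled by shears. The reflection extends to $H_i$ and preserves $\nabla$. Its mirror is a meridian disk $D(\alpha_i)$.

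The \emph{pieces} of $V_\CA$ are the $H_i$ and the remaining models. The \emph{symmetries} of a piece are:
\begin{itemize}
\item the reflection in $D(\alpha_i)$, for $H_i$;
\item the reflection in the plane of the letter, for a block;
\item the group $O(2)$, for a cylinder or a half-ball.
\end{itemize}
Treat $V_\CB$ in the same way. Let $t$ be the coordinate of the collar $[0,1]\times\Sigma$.

\begin{lemma}\label{lemX}
There are a representative $X$ of $X(w,\mm)$ and an adapted connection $\nabla^X$ with the following properties.
\begin{enumerate}
\item Both are invariant under the symmetries of every piece.
\item On the collar, $X=\partial_t$ and $\nabla^X=\nabla$, except over the $U_p$ with $p\in\mm\cup\{w\}$.
\item Over these disks, both are invariant under the reflections in the spokes, and under $O(2)$ if $p=w$. The Euler form $F$ on the collar is pulled back from $\Sigma$.
\end{enumerate}
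In particular, $\delta(M,\nabla^X)=\delta(M,\nabla)$.
\end{lemma}
\bp The pieces of $V_\CA$ other than the handles form a ball. It is built from the half-ball of $w$ by attaching pieces one at a time, each along a single disk. After rounding corners, each new piece is a collar on its attaching disk, equivariantly for its symmetries. A radial field on the first half-ball thus extends piece by piece as a collar field. It points outwards, has no new zero, is invariant on each piece, and is $O(2)$-invariant near each gluing disk.

Extend it over $H_i$ by the standard field of a $1$-handle, with ascending disk $D(\alpha_i)$. Do the same in $V_\CB$, reverse that field, and use $\partial_t$ on the collar. We obtain a gradient-like field that induces $\CD$.

The line $\gamma(w)$ is the axis of an $O(2)$-invariant ball, which we identify equivariantly with the neighborhood of $\infty$. The line $\gamma(c)$ runs in the mirror $D(\alpha_{i(c)})$, then along $[0,1]\times\{c\}$, and then in the mirror $D(\beta_{j(c)})$. The modification of Section~\ref{subhd} commutes with $x\mapsto-x$ and with $y\mapsto-y$. So it can be performed equivariantly, and independently of $t$ in the collar. This defines $X$.

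Choose the metric and the connection first on the collar, then on the cylinders, and then on the other pieces. At each step the values already prescribed are invariant, and the conditions imposed are convex. An invariant extension is therefore obtained by averaging. The last assertion follows from Lemma~\ref{lemsym}. \eop

\subsection{The Euler form}

The reflections of Lemma~\ref{lemX} reverse the orientation of $X^\perp$, so they negate $F$. In particular, $F$ restricts to zero on the meridian disks, extended through the collar.

\begin{lemma}\label{lemF}
If the boundary of a $2$-chain $\Delta$ of $\Sigma$ meets the $U_p$ only along spokes, then $\int_\Delta F=n_{\nu_\mm}(\Delta)$.
\end{lemma}
\bp On $\Sigma$, the form $F$ is supported in the $U_p$. By symmetry it has the same integral over all the sectors of $U_p$. For $p\notin\mm\cup\{w\}$, its integral over $U_p$ is $(-1)^{\dim p}$. The constant frame at infinity has index $2$ at $w$, so the integral over $U_w$ is $1-2$. The $g$ crossings of $\mm$ all have the same local model, and $\int_\Sigma F=0$. Hence each of them has integral $1+2$. These numbers are the coefficients of $\nu_\mm$. \eop

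\begin{proposition}\label{propxi}
If $X$ is torsion and $\mm$ is balanced, then $F$ has a primitive $\xi$ such that $\int_M\xi\wedge d\xi=\mu(w,\mm)$.
\end{proposition}
\bp We construct a primitive $\xi_\CA$ of $F$ on $V_\CA$ that is negated by the reflections of every piece.

On each $U_p$, fix a primitive $\xi_p$ that is negated by the reflections in the spokes. It vanishes along the spokes. On a disk, a cylinder or a half-ball with $O(2)$ symmetry, $F$ has exactly one primitive that is rotation-invariant and negated by the reflections. We use this one, in particular for $\xi_p$ when $p\notin\mm$. On the annulus $A_z$ of a cylinder, it is a constant multiple of $d\theta$.

Every other piece is a ball, on whose boundary a primitive has been prescribed over finitely many disjoint disks. Extend it to a primitive on the ball, and antisymmetrise. This gives $\xi_\CA$. Construct $\xi_\CB$ on $V_\CB$ in the same way, with the same $\xi_p$.

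On each piece, $\xi_\CA\wedge d\xi_\CA$ is invariant under an orientation-reversing map. Hence
\begin{equation}\label{eqzero}
\int_{V_\CA}\xi_\CA\wedge d\xi_\CA=0,\qquad\int_{E_\CA}\xi_\CA=0.
\end{equation}
Let us check the second equality on each part of $E_\CA$.
\begin{itemize}
\item The part supported on $\alpha$ lies in the mirrors.
\item In the handle $H_i$, the rest consists of the two spokes that leave $q_i$. Both have coefficient $1$, and the reflection exchanges them.
\item In a block, each $\{z_\CA^-,z_\CA^+\}_z$ is either a spoke in the mirror or the mean of two exchanged spokes.
\item In a half-ball, $E_\CA$ consists of spokes.
\item In $A_z$, the integral is a multiple of $t_z$, which is zero.
\end{itemize}
The equalities \eqref{eqzero} also hold for $\CB$.

We may add to $\xi_\CA$ the form $d\psi$ on $H_i$, where $\psi$ is odd under the reflection, zero on the $U_p$, and constant near each end disk. This preserves all the properties above, and such forms span $H^1(V_\CA;\RR)$. The same holds for $\xi_\CB$. Since $F$ is exact, the Mayer--Vietoris sequence allows us to arrange that $\xi_\CB-\xi_\CA=df$ on $\Sigma$. The function $f$ is constant on each $U_p$.

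Let $\xi$ equal $\xi_\CA$ on $V_\CA$, $\xi_\CB$ on $V_\CB$, and $\xi_\CA+d(\chi(t)f)$ on the collar, where $\chi$ goes from $0$ to $1$. By \eqref{eqzero}, only the collar contributes to the integral, and
$$\int_M\xi\wedge d\xi=\int_\Sigma fF=f(\nu_\mm)=-\int_{E_\CA}df=-\int_{E_\CA}\xi_\CB=\int_{E_\CB-E_\CA}\xi_\CB=\int_\Delta F.$$
Lemma~\ref{lemF} concludes. \eop

\section{Concluding the proofs}\label{secend}

\subsection{Proof of Theorem~\ref{thmp}}

Push $\alpha$ slightly to its left or to its right, and do the same with $\beta$. These four isotopies move each crossing into its four quadrants. For a chain $Z$ made of edges or of regions, let $Z^\parallel$ be the mean of its four images.

\begin{lemma}\label{lempush}
Let $P$ be a combination of regions, and write $\partial P=P_\alpha+P_\beta$ with $P_\alpha\subset\alpha$ and $P_\beta\subset\beta$. For every $\xx$,
$$n_{\nu_\xx}(P)=\langle E_\CB-E_\CA,P_\alpha^\parallel\rangle.$$
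If $E_\CB-E_\CA=\partial\Delta$, this number also equals $n_{\partial P_\alpha}(\Delta)$.
\end{lemma}
\bp Near $\alpha_i$, the chain $E_\CA$ consists of a chain on $\alpha_i$ and of two spokes that leave $q_i$ on opposite sides with coefficient $1$. So $\langle E_\CA,P_\alpha^\parallel\rangle=0$, and likewise $\langle E_\CB,P_\beta^\parallel\rangle=0$. The multiplicity of $P^\parallel$ at a centre $p$ is $n_p(P)$. By \eqref{eqint},
$$n_{\nu_\xx}(P)=\langle E_\CB,\partial P^\parallel\rangle=\langle E_\CB-E_\CA,P_\alpha^\parallel\rangle.$$
The last assertion is \eqref{eqint} applied to $P_\alpha^\parallel$ and $\Delta$. \eop

When $P_\alpha$ is a cycle, meridian disks close $P$ into a $2$-cycle of $M$. These cycles span $H_2(M;\QQ)$, and the classes $[P_\alpha]$ fill $\mathcal L_\alpha\cap\mathcal L_\beta$. By Lemmas~\ref{lemF} and \ref{lempush}, the integral of $F$ over such a cycle is $\langle E_\CB-E_\CA,P_\alpha\rangle$.

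Thus $X$ is torsion if and only if $[E_\CB-E_\CA]$ lies in $(\mathcal L_\alpha\cap\mathcal L_\beta)^\perp=\mathcal L_\alpha+\mathcal L_\beta$. This means that $\mm$ is balanced. In that case Lemmas~\ref{lemp} and \ref{lemX}, with Propositions~\ref{propdelta} and \ref{propxi}, give
$$p_1(X)=\delta(M,\nabla^X)-\int_M\xi\wedge d\xi=\gl(\CD)+3\sig(\CD)-\mu(w,\mm).$$
\eop

\subsection{Proof of Theorem~\ref{thml}}

Since the intersection matrix is invertible, there is a matching $\mm$. Set $y=\mm-\xb$. This chain has degree zero on each curve, and $M$ is a $\QQ$-sphere. So there is a unique combination of regions $P$ with $\partial P_\alpha=y$ and $n_w(P)=0$. It depends linearly on $y$.

\begin{lemma}\label{lemlk}
$lk(L,L_\parallel)=n_y(P)$ and $e(w,\mm)=n_{\nu_\mm}(P)$.
\end{lemma}
\bp The cycle $L$ bounds the sum of $P$ and of chains in the meridian disks. The parallel $L_\parallel$ avoids these disks, and it crosses $\Sigma$ positively with weight $y_c/4$ in each quadrant at $c$. This gives the first equality.

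By Lemma~\ref{lemF}, the integral of $F$ over this bounding chain is $n_{\nu_\mm}(P)$. The Euler number relative to a section differs from this integral by the rotation of the section along $L$, measured with $\nabla^X$. The unit normal to a mirror lies in $X^\perp$ and is parallel along the mirror. We may therefore take the four sections of Theorem~\ref{thmL} to be parallel, except for their quarter turns in the collar. At each crossing, two of these turns are positive and two are negative. The mean rotation is zero. \eop

Let $E_\CA$, $E_\CB$ and $\Delta$ be chains associated with $\mm$. Then $E_\CA+2P_\alpha$, $E_\CB-2P_\beta$ and $\Delta-2P$ are associated with $\xb$. Moreover $\nu_{\xb}=\nu_\mm-2y$, and Lemma~\ref{lempush} gives $n_y(\Delta)=n_{\nu_\mm}(P)$. Hence
\begin{equation}\label{eqmu}
\mu(w,\xb)=n_{\nu_\mm-2y}(\Delta-2P)=\mu(w,\mm)+4n_y(P)-4n_{\nu_\mm}(P).
\end{equation}
By Lemma~\ref{lemlk}, Theorem~\ref{thmL} now takes the form
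$$4\Theta(M,X(w,\mm))=4\ell_2(\CD)+\mu(w,\xb)-\mu(w,\mm).$$
Subtract the formula of Theorem~\ref{thmp} and use \eqref{eqKT}. \eop

\subsection{Proofs of Corollary~\ref{corHF} and Proposition~\ref{propnogo}}

Ramos and Huang \cite[Corollary 4.3]{RH} prove that $4\gr(\mm)=\theta+2$. Here $\theta$ is the Gompf invariant of a field obtained from $X(w,\mm)$ by a fixed modification near $\infty$. So $4\gr(\mm)-p_1(X(w,\mm))$ is a universal constant. The genus one diagram of $S^3$ shows that it is zero. This proves the first assertion of Corollary~\ref{corHF}.

Give each crossing $c$ a variable weight $e^{u_c}$ in the intersection matrix. The determinant becomes $\sum\epsilon(\mm)\prod_{c\in\mm}e^{u_c}$. Differentiating its logarithm once and twice at $u=0$ gives $\EE[\mm]=\xb$ and
$$\EE[y_cy_d]=\delta_{cd}\,\CJ_{j(c)i(c)}\sigma(c)-\CJ_{j(c)i(d)}\CJ_{j(d)i(c)}\sigma(c)\sigma(d).$$
Therefore $\EE[n_y(P)]=\EE[lk(L,L_\parallel)]=-\ell_2(\CD)$. Equation~\eqref{eqmu} can be written as
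$$\mu(w,\mm)=\mu(w,\xb)+4n_{\nu_{\xb}}(P)+4n_y(P).$$
The middle term is linear in $y$, so its mean is zero. Thus $\EE[\mu(w,\mm)]=\mu(w,\xb)-4\ell_2(\CD)$. Theorems~\ref{thmp} and \ref{thml} now give $\EE[\gr]=2\ell_2(\CD)-6\lambda(M)$.

If $\CD$ is strong, then the differential of $\widehat{CF}$ vanishes and there is one generator in each Spin$^c$ structure. So $M$ is an L-space, and the gradings are its correction terms. By Rustamov's theorem \cite{Ru}, the mean of the correction terms of an L-space is $-2\lambda(M)$. Hence $\lambda(M)=\frac12\ell_2(\CD)$. \eop

We turn to Proposition~\ref{propnogo}. In $(\RR/\ZZ)^2$, let $\alpha$ be a horizontal circle. Let $\beta$ be the graph of a map that winds $u$ times positively and then $v$ times negatively, with $u\neq v$. There are $u$ positive crossings followed by $v$ negative ones, in the same order on both curves. Every count is therefore $0$ or $\binom ui\binom vj$ for fixed $i$ and $j$. A rational function of counts would give a rational function of $(u,v)$.

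This diagram presents the $n$-surgery on the unknot, with $n=u-v$. By \cite{Wa},
$$\lambda=-\frac n{24}-\frac1{12n}+\frac{\operatorname{sign}(n)}8.$$
The pairs with $u>v$ and the pairs with $u<v$ are both Zariski dense in the plane. No rational function agrees with this expression on both sets. \eop

\end{document}
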